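\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hess}{Hess}

\title{Dancing Pairs and Extremal Submanifolds\\ of Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a complex submanifold of $\CP^N$, we continue its induced metric to the dancing metric on a space of non-incident pairs (point, hyperplane section), and evaluate the scalar curvature where the pairs become incident. We deduce that a compact complex surface whose induced metric is extremal, for example Einstein or of constant scalar curvature, is $\CP^2$ or $\CP^1\times\CP^1$ with a homogeneous metric. We shall also show that an extremal submanifold of any dimension $n$ with an isometric action of an $n$-torus, complete or not, is an open part of a product of projective spaces. This proves the conjectured classification of toric K\"ahler--Einstein submanifolds of $\CP^N$.
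\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification:} 53C55; 32Q20; 14M25; 53A20

\section{Introduction}

In 1953 Calabi \cite{calabi} determined which K\"ahler metrics are induced from a complex projective space. After rescaling, these metrics approximate every polarised K\"ahler metric \cite{tian}. Yet the only induced metrics known to be Einstein, or even extremal in the sense of \cite{calabi2}, are homogeneous metrics on flag manifolds. It is conjectured that there are no others: see \cite{LZ} for Einstein metrics and \cite{LSZ} for extremal ones.

The Einstein problem was solved for hypersurfaces by Smyth \cite{smyth} and Chern \cite{chern} in 1967, for complete intersections by Hano \cite{hano}, and in codimension two by Tsukada \cite{tsukada}. Hulin \cite{hulin2} showed that the Einstein constant of a compact submanifold is positive. In arbitrary codimension most work has assumed a torus symmetry, in which case the expected answer is a product of projective spaces. This was confirmed in dimensions up to four in \cite{ALZ} and up to six in \cite{MS2}, in codimension up to three in \cite{salis}, and for several families of toric Fano manifolds in \cite{DS}. Even for surfaces the available classification \cite{MS1} requires the symmetry. Beyond the Einstein condition, Kobayashi \cite{kobayashi} treated compact hypersurfaces of constant scalar curvature, and Loi, Salis and Zuddas \cite{LSZ} treated ${\rm U}(n)$-invariant extremal metrics.

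In this paper we settle the problem for compact surfaces without any symmetry, and for toric submanifolds of all dimensions. In both cases the codimension is arbitrary and the metric need only be extremal. The general conjecture is not proved here, and Remark~\ref{rem_flag} explains where the method stops.

The idea comes from the dancing construction of Dunajski \cite{dunajski}, which builds on \cite{BHN}. There a family of paths gives a geometry on the space of non-incident pairs (point, path). The incident pairs form its twistor space, and the contact structure of that space leads to a rigidity theorem. A submanifold of $\CP^N$ carries such a family, cut out by the hyperplanes orthogonal to its points, and the resulting dancing metric is the complexification of the induced one. We shall read off its scalar curvature from the contact geometry and the multiplicities of the incidence space. The answer exceeds the mean value prescribed by topology unless the submanifold is homogeneous.

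\section{Summary of the results}

\subsection{Extremal submanifolds}

By a \emph{submanifold} we mean a connected complex manifold $X$ of dimension $n\geq 1$ with a holomorphic immersion into $\CP^N$. If $Z(x)$ is a local lift to $\C^{N+1}$, then the induced metric and its scalar curvature are
\[
G_{ij}=\frac{\p^2\log|Z|^2}{\p x_i\p\bar x_j},\qquad S=-\tr\big(G^{-1}\p_x\p_{\bar x}\log\det G\big).
\]
The submanifold is \emph{extremal} if $\p S/\p\bar x_j=\sum_i\xi_iG_{ij}$ for a holomorphic vector field $\xi$. This includes constant scalar curvature, where $\xi=0$. If $X$ is compact, with canonical class $K$ and hyperplane class $H$, and $S$ is constant, then
\begin{equation}\label{mean}
S=n\,\frac{-K\cdot H^{n-1}}{H^n}.
\end{equation}

A \emph{Segre--Veronese variety} is a product $\CP^{d_1}\times\dots\times\CP^{d_r}$, embedded so that the induced metric is the product of positive integer multiples of the Fubini--Study metrics. Calabi's rigidity theorem \cite{calabi} states that two holomorphic isometric immersions of a connected manifold into $\CP^N$ differ by a unitary transformation. A submanifold is therefore an open part of a Segre--Veronese variety as soon as its metric has this form on some open set.

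\begin{Theorem}\label{theo_surf}
A compact extremal surface in $\CP^N$ is a Segre--Veronese variety $\CP^2$ or $\CP^1\times\CP^1$.
\end{Theorem}

We call $X$ \emph{toric} if a compact $n$-torus acts on it effectively by holomorphic isometries. No completeness is assumed, so the rotation invariant germs of \cite{MS1,salis} are included.

\begin{Theorem}\label{theo_toric}
A toric extremal submanifold of $\CP^N$ is an open part of a Segre--Veronese variety.
\end{Theorem}

We shall prove these theorems in Sections~\ref{sec_surf} and~\ref{sec_toric}. They also answer, for surfaces and toric manifolds, the question whether a compact manifold with a regular quantisation \cite{CGR} is homogeneous; see \cite{ALZ}. Recall that a K\"ahler form $\omega$ which is the curvature of a Hermitian line bundle is \emph{balanced} if $\sum|s_i|^2$ is constant for an $L^2$-orthonormal basis of holomorphic sections.

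\begin{Corollary}\leavevmode
\begin{enumerate}
\item[$(1)$] An Einstein surface in $\CP^N$ with positive Einstein constant, complete or not, is an open part of a Segre--Veronese variety.
\item[$(2)$] Let $(X,\omega)$ be a compact polarised K\"ahler manifold which is a surface or is toric. If $k\omega$ is balanced for infinitely many $k$, then $X$ is a product of projective spaces with multiples of their Fubini--Study metrics.
\end{enumerate}
\end{Corollary}

\begin{proof}
A germ of an Einstein submanifold extends to a complete immersed one \cite{hulin1}, which in (1) is compact by Myers' theorem. In (2), a balanced metric $k\omega$ is induced by the Kodaira map. Up to normalisation, $\sum|s_i|^2=k^n+\frac12Sk^{n-1}+O(k^{n-2})$ uniformly on $X$ \cite{lu}, so $S$ is constant. Now apply Theorems~\ref{theo_surf} and~\ref{theo_toric}.
\end{proof}

\subsection{Dancing pairs}

Let $Y$ be $X$ with the opposite complex structure, and regard a point of $Y$ as the hyperplane orthogonal to it. The incidence of points and hyperplanes is given by the holomorphic function
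\[
\psi(x,y)=\sum_a Z_a(x)\overline{Z_a(\bar y)},
\]
which globally is a section of a line bundle on $X\times Y$. Let $\I=\{\psi=0\}$ be the incidence space, and let $M=(X\times Y)\setminus\I$. As $\psi(x,\bar x)>0$, the manifold $M$ contains the diagonal copy of $X$.

\begin{Definition}
Two points $(x,y)$ and $(\tilde x,\tilde y)$ of $M$ are \emph{dancing} if
\[
\psi(x,y)\psi(\tilde x,\tilde y)=\psi(x,\tilde y)\psi(\tilde x,y).
\]
\end{Definition}

For distinct hyperplanes this says that one member of their pencil contains both $x$ and $\tilde x$. It is the condition used for lines and for conics in \cite{dunajski}. For infinitesimally close pairs it becomes the null condition of the \emph{dancing metric} $\sum G_{ij}\,{\rm d}x_i\,{\rm d}y_j$. We set
\begin{equation}\label{GS}
G=\p_x\p_y\log\psi,\qquad \Box h=\tr\big(G^{-1}\p_x\p_yh\big),\qquad S=-\Box\log\det G.
\end{equation}
This continuation of the potential also underlies Calabi's diastasis \cite{calabi}.

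The function $S$ is unchanged by separate coordinate changes in $x$ and $y$, and by $\psi\mapsto a(x)b(y)\psi$. It is therefore meromorphic on $X\times Y$, and on the diagonal it is the scalar curvature of $X$. A meromorphic function vanishing on the diagonal vanishes identically. Hence an extremal submanifold satisfies
\begin{equation}\label{extremal}
\p_yS=\xi(x)\,G
\end{equation}
on all of $X\times Y$, where $\p_yS$ and $\xi$ are row vectors.

For a function $f(x,y)$ consider Fefferman's determinant \cite{fefferman}
\[
J(f)=\det\begin{pmatrix}f&f_y\\ f_x&f_{xy}\end{pmatrix}.
\]
Suppose that $f_x$ and $f_y$ are non-zero at a point of $\{f=0\}$. There $J(f)\neq0$ if and only if the pairing $f_{xy}$ between $\ker f_x$ and $\ker f_y$ is non-degenerate. Equivalently, $\ker f_x\oplus\ker f_y$ is a contact distribution on $\{f=0\}$.

\begin{Definition}
An irreducible component of $\I$, with reduced local equation $f$, is \emph{contact} if $J(f)$ does not vanish identically on it.
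\end{Definition}

In Section~\ref{sec_inc} we shall establish the following counterpart of the rigidity theorem of \cite{dunajski}.

\begin{Theorem}\label{theo_contact}
Let $X$ be a compact extremal submanifold of any dimension. If one component of $\I$ is contact, then $X=\CP^n$ with a multiple of the Fubini--Study metric.
\end{Theorem}

\section{Dancing near the incidence space}\label{sec_inc}

The dancing metric has a pole on $\I$, but its scalar curvature may remain finite there. For $d=n$ the next lemma is a complexified form of the familiar boundary behaviour of complete metrics on strictly pseudoconvex domains \cite{klembeck}.

\begin{Lemma}\label{lem_limit}
Write $x=(x',x'')$ and $y=(y',y'')$, with $x',y'\in\C^d$. Suppose that near a zero of $f$
\[
\psi=f(x',y')^m\,u(x,y),\qquad J(f)\neq0,\qquad u\neq0,\qquad \det G''\neq0,
\]
where $J(f)$ is taken in the variables $(x',y')$, and $G''=\p_{x''}\p_{y''}\log u$. Then $S$ is holomorphic near this point, and
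\begin{equation}\label{limit}
S=\frac{d(d+1)}{m}+S''\qquad\text{on}\quad f=0.
\end{equation}
Here $S''$ is the scalar curvature \eqref{GS} of $u$ as a function of $(x'',y'')$, and $S''=0$ if $d=n$. If \eqref{extremal} holds, then $\xi'=0$ and $\p_{y''}S''=\xi''G''$ on $f=0$.
\end{Lemma}

\begin{proof}
Put $A=\p_{x'}\p_{y'}\log f$. In the matrix defining $J(f)$, the Schur complement of the entry $f$ is $fA$. Hence $\det A=J(f)f^{-d-1}$. Moreover $(fA)^{-1}$ is a block of the inverse matrix, so $A^{-1}$ is holomorphic and divisible by $f$. Therefore
\[
G=\diag(mA,I)\,B,\qquad B=\begin{pmatrix}I+O(f)&O(f)\\ *&G''\end{pmatrix},
\]
with $B$ holomorphic and invertible. It follows that $G^{-1}$ is holomorphic and that $\det G=f^{-d-1}w$ for a unit $w$. On $f=0$ we have
\begin{equation}\label{inverse}
G^{-1}=\diag\big(0,(G'')^{-1}\big),\qquad w=m^dJ(f)\det G''.
\end{equation}
Since $m\Box\log f+\Box\log u=n$,
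\[
S=(d+1)\Box\log f-\Box\log w=\frac{d+1}{m}\,(n-\Box\log u)-\Box\log w,
\]
which is holomorphic. The derivatives in $x''$ and $y''$ are tangent to $\{f=0\}$ and annihilate $J(f)$. So \eqref{inverse} gives $\Box\log u=n-d$ and $-\Box\log w=S''$ there, which proves \eqref{limit}. The last statement follows from $\xi=(\p_yS)G^{-1}$ and \eqref{inverse}.
\end{proof}

Now let $X$ be compact, so that $H$ is ample, and let $\sum m_i\I_i$ be the divisor of $\psi$. No component meets the diagonal, so none contains a slice $X\times\{y\}$ or $\{x\}\times Y$. Thus each $\I_i$ projects onto both factors, and $f_x\neq0$, $f_y\neq0$ at its general point.

For every $y$ the component $\I_i$ cuts out a non-zero effective divisor $D_{i,y}$ on $X$, whose numerical class $D_i$ does not depend on $y$. This class is nef, because a curve through $x$ is not contained in $D_{i,\bar x}$. Finally
\begin{equation}\label{Hsum}
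H\equiv\sum m_iD_i.
\end{equation}

\begin{proof}[Proof of Theorem \ref{theo_contact}]
Let $\I_1$ be contact, and put $m=m_1$. Lemma~\ref{lem_limit} with $d=n$ shows that $\xi$ vanishes on an open subset of $X$. Hence $S$ is constant, and its value is $n(n+1)/m$.

We claim that $D_1^n>0$. Near a contact point $(x,y)$, the map $\tilde y\mapsto[f_x(x,\tilde y)]$ is a local isomorphism from $\{f(x,\cdot)=0\}$ to $\mathbb P(T_x^*X)$. So there are $n$ divisors $D_{1,y_1},\dots,D_{1,y_n}$ meeting transversally at $x$. They still meet after a small general perturbation of the $y_j$. Their intersection is then finite, since no point lies on all the $D_{1,y}$. This proves the claim.

Let $D$ be one of these divisors. It is nef and big, so the Kawamata--Viehweg vanishing theorem \cite{lazarsfeld} gives $h^0(K+tD)=\chi(K+tD)$ for $t\geq1$. The right-hand side is a polynomial in $t$ of degree $n$. Therefore $K+tD$ has a section for some $t\in\{1,\dots,n+1\}$, and by \eqref{Hsum}
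\[
-K\cdot H^{n-1}\leq t\,D\cdot H^{n-1}\leq\frac{n+1}{m}\,H^n.
\]
By \eqref{mean} the two ends are equal. Thus $\I_1$ is the only component, $D$ is ample, and $-K\sim(n+1)D$. The Kobayashi--Ochiai theorem \cite{KO} states that this happens only for $X=\CP^n$ with $D$ a hyperplane.

It follows that $\psi=f^m$ for a bilinear form $f$. As $f(x,\bar x)^m>0$, the argument of $f(x,\bar x)$ is constant, and a multiple of $f$ is a positive definite Hermitian form.
\end{proof}

\section{Dancing on surfaces}\label{sec_surf}

Let $X$ be a compact surface. Near its general point a contact component of $\I$ is the incidence space of a holomorphic path geometry, as in \cite{dunajski}. We first describe the remaining components. By a \emph{fibration} we mean a morphism onto a smooth curve with connected fibres.

\begin{Lemma}\label{lem_fib}
If $\I_i$ is not contact, then there is a fibration $\phi\colon X\to C$ such that $\phi\times\bar\phi$ maps $\I_i$ onto a curve $\Gamma\subset C\times\bar C$. This curve projects onto both factors.
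\end{Lemma}

\begin{proof}
Near a general point of $\I_i$ the plane field $\ker f_x\oplus\ker f_y$ is integrable. A first integral is constant on the fibres of both projections, so it is both a function of $x$ and a function of $y$. In suitable coordinates $\I_i$ is therefore given by $x_1=y_1$.

The disc $\{x_1=t\}$ lies in some $D_{i,y}$, so its Zariski closure is an irreducible curve $F_t\subset X$. In the same way $\{y_1=t\}$ gives a curve $F_t'\subset Y$, and $F_t\times F_t'\subset\I_i$. View $F'_t$ as a curve in $X$. It is disjoint from $F_t$, because $\I_i$ misses the diagonal.

Only countably many curves on $X$ have negative self-intersection, and each arises from at most countably many $t$. For the other values of $t$ the Hodge index theorem gives $F_t^2=(F_t')^2=0$. Uncountably many of these $F_t$ belong to one algebraic family. Distinct irreducible members of this family are disjoint, so they are fibres of a fibration $\phi$. The corresponding $F_t'$ satisfy $F_t'\cdot F_t=(F_t')^2=0$, so each of them is the support of a whole fibre as well.

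The irreducible threefold $\I_i$ thus contains infinitely many fibres of $\phi\times\bar\phi$, and so its image is a curve. The last statement holds because $\I_i$ projects onto $X$ and $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_surf}]
By Theorem~\ref{theo_contact} we may assume that no component is contact. Each component then belongs to a fibration, and its class $D_i$ is a positive integer multiple of the class of a fibre.

Fix a component, with multiplicity $m$, fibration $\phi$ and curve $\Gamma$. Let $F\times F'$ be the fibre of $\phi\times\bar\phi$ over a general point of $\Gamma$. By \eqref{Hsum},
\[
H\equiv aF+E,\qquad E=\sum_j b_jF_j,\qquad a\geq m,\quad b_j\geq1,
\]
where the $F_j$ are general fibres of the other fibrations $\phi_j\colon X\to C_j$ which occur. There is at least one of these, as $H^2>0$. Put
\[
b=H\cdot F=\sum_j b_j\,F_j\cdot F\geq\sum_jb_j.
\]

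Near $F\times F'$ write $\psi=f^mu$, where $f$ is a local equation of $\Gamma$. Here $d=1$, and $J(f)=-f_{x'}f_{y'}\neq0$. The restriction of $u$ to $F\times F'$ is a non-zero section of a line bundle of degree $b>0$ on $F$, so it has zeros. They come only from components which belong to the $\phi_j$. The maps $F\to C_j$ and $F'\to\bar C_j$ are finite, so by Lemma~\ref{lem_fib} every curve in $\{u=0\}$ projects onto both $F$ and $F'$. Along such a curve $G''$ has a double pole, and so $G''\not\equiv0$.

Lemma~\ref{lem_limit} now applies at a general point of $F\times F'$. It shows that $\xi$ is tangent to the fibres of $\phi$. The same is true for each $\phi_j$, so $\xi=0$ and $S$ is constant. By \eqref{limit}, $S''$ is constant on $F\times F'$. To find its value, apply Lemma~\ref{lem_limit} once more, this time to $u$ on $F\times F'$, at a general point of a curve along which $u$ vanishes to order $k$. This gives $S''=2/k$. As $k\leq b$,
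\begin{equation}\label{lower}
S=\frac2m+\frac2k\geq\frac2a+\frac2b.
\end{equation}

On the other hand, adjunction gives $-K\cdot F\leq2$ and $-K\cdot F_j\leq2$. Hence \eqref{mean} yields
\begin{equation}\label{upper}
S\leq 2\,\frac{2a+2\sum_jb_j}{2ab+E^2}\leq\frac2a+\frac2b.
\end{equation}
So equality holds throughout \eqref{lower} and \eqref{upper}. From $E^2=0$ there is just one other fibration $\phi_1$. Moreover $F\cdot F_1=1$, and both curves are rational. The map $(\phi,\phi_1)$ has degree one, and it contracts no curve because $aF+bF_1$ is ample. It is therefore an isomorphism onto $\CP^1\times\CP^1$.

Since $a=m$, only one component belongs to $\phi$, and its class is $F$. The same argument applies to $\phi_1$. Thus $\psi=f^af_1^b$, where $f$ and $f_1$ are bilinear forms in the variables of the first and second factor respectively. As in the proof of Theorem~\ref{theo_contact}, both are multiples of positive definite Hermitian forms.
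\end{proof}

\section{Dancing on tori}\label{sec_toric}

\subsection{Laurent polynomials}

Let $X$ be toric, and assume, as we may, that it spans $\CP^N$. By Calabi's rigidity theorem the torus acts through unitary projective transformations, which we can take to be diagonal. Its orbits are totally real, and a general one has dimension $n$. An open subset of $X$ is therefore open in an orbit of the complexified torus. In logarithmic coordinates on this orbit
\[
\psi=P=\sum_{a}c_a{\rm e}^{a\cdot z},\qquad z=x+y,\qquad c_a>0,
\]
where $a$ runs over a finite subset of $\Z^n$. After a linear change of coordinates we may assume that \emph{the differences of the exponents generate $\Z^n$}.

Now $G=\Hess\log P$. Both $G$ and $S$ are rational functions of $t=({\rm e}^{z_1},\dots,{\rm e}^{z_n})$. In the extremal case $\xi$ depends only on $x$, and by \eqref{extremal} only on $x+y$, so it is constant. Thus \eqref{extremal} is an identity between rational functions of $t$, and it holds on the whole complex torus.

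We shall also need Laurent polynomials $Q(t)$ with complex coefficients. We write $\Delta(Q)$ for the Newton polytope of $Q$, and $V(Q)\subset\R^n$ for the linear space parallel to its affine span. Monomials are units. Newton polytopes add under multiplication.

The first lemma collects two known facts, the second of which concerns the logarithmic Gauss map of \cite{kapranov}.

\begin{Lemma}\label{lem_laurent}
If $V(Q)=\R^n$, then $\det\Hess\log Q\not\equiv0$. If moreover $Q$ is irreducible, then $J(Q)$ does not vanish identically on $\{Q=0\}$.
\end{Lemma}

\begin{proof}
Write $Q=\sum c_at^a$ with $c_a\neq0$. The Cauchy--Binet formula gives
\begin{equation}\label{CB}
Q^{n+1}\det\Hess\log Q=J(Q)=\sum_{T}\det\big((1,a)_{a\in T}\big)^2\prod_{a\in T}c_at^a,
\end{equation}
where $T$ runs over the affinely independent sets of $n+1$ exponents. Choose a linear form taking distinct values on the exponents. By the basis exchange property its sum over $T$ is minimal for exactly one $T$. The corresponding term cannot cancel, which proves the first statement.

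Suppose that $Q$ is irreducible and that $J(Q)$ vanishes on the hypersurface $\{Q=0\}$ in the space of $z$. Its second fundamental form is then everywhere degenerate. General fibres of a Gauss map are linear \cite{GH}, so a line $z+\C v$ in the hypersurface passes through each general point $z$.

Exponentials with distinct frequencies are linearly independent. Hence the terms of $Q$ with any fixed value of $a\cdot v$ sum to zero at $z$. There are only finitely many such partial sums, so one of them vanishes on the whole hypersurface and is divisible by $Q$. This is impossible, as its Newton polytope has dimension less than $n$.
\end{proof}

Call an irreducible factor $f$ of $Q$ \emph{maximal} if $V(f)$ is maximal under inclusion among the spaces of the irreducible factors. After a monomial change of variables, and up to a unit, we have $t=(t',t'')$ and $f=f(t')$, where $t'$ consists of $\dim V(f)$ variables. Let $\pi$ be the projection along $V(f)$.

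\begin{Lemma}\label{lem_restrict}
Let $f$ be maximal, let $g$ be another irreducible factor, and let $\tau$ be a general zero of $f$. Then $g_\tau=g(\tau,\cdot)$ is non-zero, $V(g_\tau)=\pi V(g)$, and $V(h)=\pi V(g)$ for every irreducible factor $h$ of $g_\tau$.
\end{Lemma}

\begin{proof}
If $V(g)\subset V(f)$, then $g_\tau$ is a unit and the statement holds. Otherwise maximality gives $V(f)\not\subset V(g)$.

In that case $g$ is irreducible over $\C(t')$ by Gauss's lemma. Its factors over the algebraic closure are conjugate, so their Newton polytopes agree up to translation. By the Bertini--Noether theorem these factors remain irreducible under a general specialisation. The conclusion therefore holds for all $\tau$ in a dense Zariski open subset $U$ of the $t'$-torus.

The connected subtorus annihilating $V(g)$ preserves $g$ up to scalars. We may thus enlarge $U$ so that it is invariant under the image $\mathbb T$ of this subtorus in the $t'$-torus. This image annihilates exactly $V(g)\cap V(f)$, so it has positive dimension. If $\{f=0\}$ missed $U$, it would be a component of the complement of $U$, and hence invariant under $\mathbb T$. This contradicts the fact that $\Delta(f)$ has full dimension in the variables $t'$.
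\end{proof}

\subsection{The scalar curvature at the incidence space}

We shall now apply Lemma~\ref{lem_limit} repeatedly, taking the factors in a suitable order.

\begin{Proposition}\label{prop_chain}
Let $P$ satisfy \eqref{extremal}. After a monomial change of variables there are blocks $t=(t^{(1)},\dots,t^{(r)})$ of sizes $d_l$, positive integers $m_l$, and a factorisation $P=P_1\cdots P_r$ up to a unit, with the following properties.
\begin{enumerate}
\item[$(1)$] $P_l$ depends only on the first $l$ blocks. For certain non-zero values of the variables in the first $l-1$ blocks, it becomes a non-zero multiple of $f_l^{m_l}$, where $f_l=f_l(t^{(l)})$ and $\dim\Delta(f_l)=d_l$.
\item[$(2)$] The numbers $\mu_l=(d_l+1)/m_l$ satisfy $\mu_1\geq\dots\geq\mu_r$.
\item[$(3)$] $S$ is the constant $\sum_l\mu_ld_l$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Start with $Q_1=P$. Given $Q_l$, choose a maximal factor $f_l$, of multiplicity $m_l$. Let $t^{(l)}$ be its variables and $\tau_l$ a general zero. Define $Q_{l+1}$ by putting $t^{(l)}=\tau_l$ in $Q_l/f_l^{m_l}$. By Lemma~\ref{lem_restrict} its Newton polytope has full dimension in the remaining variables. Stop when no variables remain.

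By Lemma~\ref{lem_laurent} the hypotheses of Lemma~\ref{lem_limit} hold at every step. So $Q_{l+1}$ again satisfies \eqref{extremal}, the $l$th block of $\xi$ vanishes, and the step contributes $d_l(d_l+1)/m_l$ to the scalar curvature. Hence $\xi=0$, and (3) follows.

Let $V_l$ be the space of exponents of the first $l$ blocks. Let $P_l$ be the product, with multiplicities, of the irreducible factors $g$ of $P$ with $V(g)\subset V_l$ and $V(g)\not\subset V_{l-1}$. By induction, Lemma~\ref{lem_restrict} gives two facts. First, $Q_l$ is the specialisation of $P_l\cdots P_r$ at $(\tau_1,\dots,\tau_{l-1})$, up to a unit. Second, each irreducible factor $h$ arising from $g$ in this specialisation has $V(h)$ equal to the image of $V(g)$ modulo $V_{l-1}$. So $f_l$ arises only from $P_l$, which proves (1).

It remains to arrange (2). Give a factor $g$ of multiplicity $m$ the weight $(\dim V(g)+1)/m$. Let $\mathcal M_1$ be the set of maximal factors of $Q_1$. Always choose $f_l$ of greatest weight in $\mathcal M_l$. Let $\mathcal M_{l+1}$ consist of the maximal factors of $Q_{l+1}$ which divide the specialisation of a member of $\mathcal M_l\setminus\{f_l\}$.

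By Lemma~\ref{lem_restrict} and induction, the space of every irreducible factor of $Q_l$ is contained in the space of a member of $\mathcal M_l$. In particular $\mathcal M_l$ is non-empty until the process stops. On passing to a factor of a specialisation the dimension cannot increase and the multiplicity cannot decrease. Thus $\mu_{l+1}\leq\mu_l$.
\end{proof}

\subsection{The mean scalar curvature}

The closure of the orbit may be singular, so we need a replacement for \eqref{mean}. Let $\Delta=\Delta(P)$. For a facet $F$ let $u_F$ be its primitive integral outer normal, and let $|F|$ be its volume relative to the lattice in its affine span. For any polytope $\Sigma$, with support function $h_\Sigma$, we have
\begin{equation}\label{variation}
\frac{\rm d}{{\rm d}\epsilon}\Big|_{\epsilon=0^+}|\Delta+\epsilon\Sigma|=\sum_Fh_\Sigma(u_F)|F|.
\end{equation}

\begin{Proposition}\label{prop_mean}
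If $S$ is constant, then $S\,|\Delta|=\sum_F|F|$.
\end{Proposition}

\begin{proof}
We work with real $z$. Define the depth of an exponent $a$ below $F$ to be $h_\Delta(u_F)-u_F\cdot a$, and let $\delta_F$ be the least positive depth. By \eqref{CB} the polynomial $J=J(P)$ has positive coefficients. An affinely independent set contains at most $n$ exponents on $F$, and this number is attained, so
\[
h_{\Delta(J)}(u_F)=(n+1)h_\Delta(u_F)-\delta_F.
\]

For $\epsilon\geq0$ the gradient of the convex function $\log P+\epsilon\log J$ maps $\R^n$ diffeomorphically onto the interior of $\Delta+\epsilon\Delta(J)$. Therefore
\[
\int_{\R^n}\det(G+\epsilon\Hess\log J)\,{\rm d}z=|\Delta+\epsilon\Delta(J)|.
\]
The integrand is a polynomial in $\epsilon$ with non-negative coefficients, so we can compare coefficients. By \eqref{CB}, $S=n(n+1)-\tr(G^{-1}\Hess\log J)$. Using \eqref{variation} for $\Sigma=\Delta$ and $\Sigma=\Delta(J)$, we find
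\[
S\,|\Delta|=\int_{\R^n}S\det G\,{\rm d}z=\sum_F\delta_F|F|.
\]

It remains to show that $\delta_F=1$. Suppose that $\delta=\delta_F>1$. The depths generate $\Z$, so there is a least depth $e$ which is not divisible by $\delta$. Put $\nu=e/\delta>1$. After multiplying $P$ by a monomial and changing $z$ linearly, we have a convergent series in $q^{1/\delta}$,
\[
\log P=\log P_0+\beta q+\dots+\gamma q^\nu+\cdots,\qquad q={\rm e}^{z_1}.
\]
Here $P_0$ collects the terms on $F$, the coefficients $\beta$ and $\gamma$ are positive functions of $z_2,\dots,z_n$, and $\nu$ is the least non-integral exponent.

Write $G=\diag(q,I)\,B$. At $q=0$ the matrix $B$ is block upper triangular, with invertible diagonal blocks $\beta$ and $\Hess\log P_0$. Non-integral powers start at order $q^{\nu-1}$ in its first row, and at order $q^\nu$ in the others. In $B_{11}$ the first such term is $\nu^2\gamma q^{\nu-1}$. So the first non-integral term of $\log\det B$ is $\nu^2(\gamma/\beta)q^{\nu-1}$. Now
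\[
S=-\tr\big(B^{-1}\diag(q^{-1},I)\Hess\log\det B\big).
\]
In $\diag(q^{-1},I)\Hess\log\det B$ the integral exponents are non-negative. The non-integral ones start at $\nu-2$ in the first row, and at $\nu-1$ in the others. At $q=0$ the first column of $B^{-1}$ is $(\beta^{-1},0,\dots,0)^{\rm T}$. The coefficient of $q^{\nu-2}$ in $S$ is therefore
\[
-\nu^2(\nu-1)^2\gamma/\beta^2\neq0.
\]
As $\nu\neq2$, this contradicts the constancy of $S$.
\end{proof}

We can now compare the two values of the scalar curvature.

\begin{proof}[Proof of Theorem \ref{theo_toric}]
Take the factorisation of Proposition~\ref{prop_chain}, and put $\Sigma_l=\Delta(P_l)$, so that $\Delta=\Sigma_1+\dots+\Sigma_r$ up to translation. Let $\pi_l$ be the projection onto the $l$th block. Choose a $d_l$-dimensional simplex $T_l$ whose vertices are exponents of $f_l$. By property (1), $\pi_l\Sigma_l$ contains a translate $T_l'$ of $m_lT_l$. Let $p_l$ be a point in the relative interior of $\Sigma_l$ which projects to the barycentre of $T_l'$.

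For a facet $F$ of $\Delta$ put
\[
e_i(F)=\mu_i\big(h_{\Sigma_i}(u_F)-u_F\cdot p_i\big)\geq0.
\]
Let $l=l(F)$ be the first block in which $u_F$ has a non-zero part, and call this part $u$. On $\Sigma_l$ the form $u_F$ agrees with $u\circ\pi_l$. If $v_0,\dots,v_{d_l}$ are the vertices of $T_l$, then
\begin{equation}\label{facet}
e_l(F)\geq\sum_{j=0}^{d_l}\Big(\max_k u\cdot v_k-u\cdot v_j\Big)\geq1,
\end{equation}
because $\mu_lm_l=d_l+1$ and the numbers $u\cdot v_j$ are integers which are not all equal.

Let $\theta_i$ be the derivative of $\log|\Delta+\epsilon\Sigma_i|$ at $\epsilon=0$. The volume
\[
\big|s(\Sigma_1+\dots+\Sigma_l)+\Sigma_{l+1}+\dots+\Sigma_r\big|
\]
is a polynomial in $s\geq0$ with non-negative coefficients, of degree at most $d_1+\dots+d_l$. Its logarithmic derivative at $s=1$ gives
\[
\theta_1+\dots+\theta_l\leq d_1+\dots+d_l.
\]
The $\mu_i$ are positive and non-increasing, so summation by parts gives $\sum\mu_i\theta_i\leq\sum\mu_id_i$. Proposition~\ref{prop_mean}, \eqref{facet}, \eqref{variation} and property (3) now yield
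\[
S=\frac1{|\Delta|}\sum_F|F|\leq\frac1{|\Delta|}\sum_F\sum_ie_i(F)|F|=\sum_i\mu_i\theta_i\leq\sum_i\mu_id_i=S.
\]
Hence for every facet both inequalities in \eqref{facet} are equalities, and $e_i(F)=0$ for $i\neq l(F)$.

As $p_i$ lies in the relative interior, $u_F$ is constant on $\Sigma_i$ for all $i\neq l(F)$. Suppose that $\sum w_i=0$ with $w_i\in V(P_i)$. Each $u_F$ annihilates all but one of the $w_i$, and hence all of them. The facet normals span the dual space, so every $w_i$ is zero. Thus $\R^n$ is the direct sum of the $V(P_l)$. In particular $\dim\Sigma_l=d_l$, and $\pi_l$ is injective on $\Sigma_l$.

The facets of $\pi_l\Sigma_l$ now correspond to the facets $F$ with $l(F)=l$. By the second equality in \eqref{facet}, $u$ is the normal of a facet of $T_l$, with the opposite vertex at depth one. By the first, the corresponding facet of $T_l'$ lies in that of $\pi_l\Sigma_l$. It follows that $\pi_l\Sigma_l=T_l'$, and that all the facets of $T_l$ occur in this way. The barycentric coordinates of $T_l$ are then integers on the lattice, so $T_l$ has no lattice points except its vertices.

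The specialisation of $P_l$ in property (1) is therefore a unit times $f_l^{m_l}$, and $f_l$ has exactly $d_l+1$ terms. Since $\pi_l$ is injective on the exponents of $P_l$, this specialisation only rescales the coefficients by a character. We conclude that, up to a unit,
\[
P=\prod_{l=1}^r\bigg(1+\sum_{j=1}^{d_l}c_{lj}\,{\rm e}^{\lambda_{lj}(z)}\bigg)^{m_l},
\]
where the $\lambda_{lj}$ are $n$ independent real linear forms. Each $m_lc_{lj}$ is a ratio of two coefficients of $P$, and so is positive. In the coordinates $\sqrt{c_{lj}}\,{\rm e}^{\lambda_{lj}(x)}$ the metric is that of a Segre--Veronese variety.
\end{proof}

\begin{Remark}\label{rem_flag}
From dimension three onwards Lemma~\ref{lem_limit} may apply to no component of $\I$. Let $X$ be the flag manifold of incident pairs $(p,l)$ in $\CP^2$, with
\[
\psi=(p\cdot\tilde l)^a(\tilde p\cdot l)^b.
\]
On the component $p\cdot\tilde l=0$ fix $p$ and $\tilde l$, and let $l$ turn about $p$ while $\tilde p$ moves along $\tilde l$. The remaining factor vanishes only if $l=\tilde l$ or $\tilde p=p$. It is thus a product of a function of $l$ and a function of $\tilde p$, and $G''\equiv0$. The other component behaves in the same way. A proof of the full conjecture along these lines would have to use the singular strata of $\I$. Our arguments also leave open the case of non-compact surfaces without torus symmetry, unless they are Einstein with positive constant.
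\end{Remark}

\begin{thebibliography}{99}
\small

\bibitem{ALZ} Arezzo C., Loi A., Zuddas F., On homothetic balanced metrics, \emph{Ann. Global Anal. Geom.} \textbf{41} (2012), 473--491.

\bibitem{BHN} Bor G., Hern\'andez Lamoneda L., Nurowski P., The dancing metric, ${\rm G}_2$-symmetry and projective rolling, \emph{Trans. Amer. Math. Soc.} \textbf{370} (2018), 4433--4481.

\bibitem{CGR} Cahen M., Gutt S., Rawnsley J., Quantization of K\"ahler manifolds.~II, \emph{Trans. Amer. Math. Soc.} \textbf{337} (1993), 73--98.

\bibitem{calabi} Calabi E., Isometric imbedding of complex manifolds, \emph{Ann. of Math.} \textbf{58} (1953), 1--23.

\bibitem{calabi2} Calabi E., Extremal K\"ahler metrics, in Seminar on Differential Geometry, \emph{Ann. of Math. Stud.}, Vol.~102, Princeton University Press, 1982, 259--290.

\bibitem{chern} Chern S.-S., Einstein hypersurfaces in a K\"ahlerian manifold of constant holomorphic curvature, \emph{J.~Differential Geom.} \textbf{1} (1967), 21--31.

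\bibitem{DS} Di Scala A.J., Sombra M., K\"ahler--Einstein toric submanifolds of the projective space, preprint.

\bibitem{dunajski} Dunajski M., Twistor theory of dancing paths, \emph{SIGMA} \textbf{18} (2022), 027, arXiv:2201.04717.

\bibitem{fefferman} Fefferman C., Monge--Amp\`ere equations, the Bergman kernel, and geometry of pseudoconvex domains, \emph{Ann. of Math.} \textbf{103} (1976), 395--416.

\bibitem{GH} Griffiths P., Harris J., Algebraic geometry and local differential geometry, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{12} (1979), 355--452.

\bibitem{hano} Hano J., Einstein complete intersections in complex projective space, \emph{Math. Ann.} \textbf{216} (1975), 197--208.

\bibitem{hulin1} Hulin D., Sous-vari\'et\'es complexes d'Einstein de l'espace projectif, \emph{Bull. Soc. Math. France} \textbf{124} (1996), 277--298.

\bibitem{hulin2} Hulin D., K\"ahler--Einstein metrics and projective embeddings, \emph{J.~Geom. Anal.} \textbf{10} (2000), 525--528.

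\bibitem{kapranov} Kapranov M.M., A characterization of $A$-discriminantal hypersurfaces in terms of the logarithmic Gauss map, \emph{Math. Ann.} \textbf{290} (1991), 277--285.

\bibitem{klembeck} Klembeck P.F., K\"ahler metrics of negative curvature, the Bergmann metric near the boundary, and the Kobayashi metric on smooth bounded strictly pseudoconvex sets, \emph{Indiana Univ. Math.~J.} \textbf{27} (1978), 275--282.

\bibitem{kobayashi} Kobayashi S., Hypersurfaces of complex projective space with constant scalar curvature, \emph{J.~Differential Geom.} \textbf{1} (1967), 369--370.

\bibitem{KO} Kobayashi S., Ochiai T., Characterizations of complex projective spaces and hyperquadrics, \emph{J.~Math. Kyoto Univ.} \textbf{13} (1973), 31--47.

\bibitem{lazarsfeld} Lazarsfeld R., Positivity in algebraic geometry.~I, Springer, Berlin, 2004.

\bibitem{LSZ} Loi A., Salis F., Zuddas F., Extremal K\"ahler metrics induced by finite or infinite-dimensional complex space forms, \emph{J.~Geom. Anal.} \textbf{31} (2021), 7842--7865.

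\bibitem{LZ} Loi A., Zedda M., K\"ahler immersions of K\"ahler manifolds into complex space forms, \emph{Lect. Notes Unione Mat. Ital.}, Vol.~23, Springer, Cham, 2018.

\bibitem{lu} Lu Z., On the lower order terms of the asymptotic expansion of Tian--Yau--Zelditch, \emph{Amer.~J. Math.} \textbf{122} (2000), 235--273.

\bibitem{MS1} Manno G., Salis F., 2-dimensional K\"ahler--Einstein metrics induced by finite dimensional complex projective spaces, \emph{New York~J. Math.} \textbf{28} (2022), 420--432.

\bibitem{MS2} Manno G., Salis F., $\mathbb T^n$-invariant K\"ahler--Einstein manifolds immersed in complex projective spaces, preprint.

\bibitem{salis} Salis F., Projectively induced rotation invariant K\"ahler metrics, \emph{Arch. Math.} \textbf{109} (2017), 285--292.

\bibitem{smyth} Smyth B., Differential geometry of complex hypersurfaces, \emph{Ann. of Math.} \textbf{85} (1967), 246--266.

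\bibitem{tian} Tian G., On a set of polarized K\"ahler metrics on algebraic manifolds, \emph{J.~Differential Geom.} \textbf{32} (1990), 99--130.

\bibitem{tsukada} Tsukada K., Einstein K\"ahler submanifolds with codimension 2 in a complex space form, \emph{Math. Ann.} \textbf{274} (1986), 503--516.

\end{thebibliography}

\end{document}
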